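\documentclass[a4paper, UKenglish]{lipics-v2021}

\hideLIPIcs
\nolinenumbers

\title{A Computer-Free Proof of the Optimal Density Bound for Pinwheel Covering}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}

\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Mathematics of computing~Combinatorics}
\keywords{pinwheel covering, point patrolling, density threshold}

\usepackage{tikz}

\newcommand{\Zset}{\mathbb Z}
\newcommand{\density}{\mathrm D}

\begin{document}

\maketitle

\begin{abstract}
Pinwheel covering asks whether agents with periods $a_1, \ldots, a_k$ can share a daily task when any two working days of agent $i$ must be at least $a_i$ days apart.
Kawamura and Kobayashi (2026) and Mishra (2026) showed that they can whenever $\sum_i 1/a_i \ge \alpha^* = 1.264\ldots$, which is the best possible constant.
Both proofs rest on large computer searches.
We give a short, self-contained proof that can be checked by hand.
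Instances with all periods at least $5$ are settled by three linear identities, and the others by induction on the number of agents, using the Cauchy--Schwarz inequality to control the loss due to rounding.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A group of $k$ agents is in charge of a task that comes up daily.
Each agent needs rest between its turns: the working days of agent $i \in [k] = \{1, \ldots, k\}$ must be at least $a_i$ days apart, where the positive integer $a_i$ is its \emph{period}.
Can the group keep the task going forever?
Kawamura and Soejima~\cite{KS20} studied this question as a discrete form of \emph{point patrolling}, and it now also goes by the name \emph{pinwheel covering}~\cite{KKK25}.

In symbols, an \emph{instance} is a list $A = (a_i)_{i \in [k]}$ of positive integers, sorted so that $a_1 \le \dots \le a_k$.
A \emph{schedule} for it is a map $S \colon \Zset \to [k]$ such that
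\begin{quote}
for every $i \in [k]$, no $a_i$ consecutive days include two days $t$ with $S(t) = i$.
\end{quote}
We call $A$ \emph{schedulable} if it has a schedule; the empty list counts as unschedulable.
Thus $(2, 4, 4)$ is schedulable, by repeating the agents $1, 2, 1, 3$, whereas $(2, 3)$ is not.

In the long run, agent $i$ takes at most a $1/a_i$ share of the days, so a schedule can exist only if the \emph{density}
\begin{equation*}
\density(A) = \sum_{i \in [k]} \frac{1}{a_i}
\end{equation*}
is at least $1$.
To guarantee a schedule, more is needed.
None of the instances $(2, 3, 5, 9, \ldots, 2^j + 1)$ is schedulable \cite[Theorem~17]{KS20}, and their densities tend to
\begin{equation*}
\alpha^* = \sum_{j = 0}^{\infty} \frac{1}{2^j + 1} = 1.264\ldots.
\end{equation*}
Kawamura and Soejima conjectured that this is the true threshold \cite[Conjecture~18]{KS20}.
Their conjecture has been settled in two independent papers:

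\begin{theorem}[Kawamura and Kobayashi~\cite{KK26}; Mishra~\cite{Mis26}]
\label{thm:main}
If an instance $A$ has $\density(A) \ge \alpha^*$, then $A$ is schedulable.
\end{theorem}

Each of those papers reduces the theorem to finitely many instances and leaves them to a computer.
In~\cite{KK26} there are $25\,242\,331$ such instances, which are handled by over $11\,000$ runs of a schedule-finding program.
We prove Theorem~\ref{thm:main} with no computer search and without assuming any earlier result on pinwheel scheduling.
To our knowledge, this is the first proof that can be verified entirely by hand.

Two observations replace the search.
First, if all periods are at least $5$, the agents can be merged into at most eight teams, and it is then enough to try schedules that divide the days between two groups of teams.
The failure of such a schedule is a linear inequality, and adding a few of these inequalities bounds the density.
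Second, if some agent has a small period $m$, we give it every $m$th day.
On the remaining days, each other period $a$ shrinks to $a - \lfloor a/m \rfloor$.
Induction bounds the sum of the reciprocals of the shrunken periods, a counting argument bounds the sum of the reciprocals of the numbers $\lfloor a/m \rfloor$, and the Cauchy--Schwarz inequality turns these two bounds into a bound on the density.
Section~\ref{sec:proof} carries out this plan, and Section~\ref{sec:counting} provides the counting argument.

\subsection*{Related Work: Folding and Rounding}

Most of our operations on schedules are known, and several come from the \emph{packing} version of the problem~\cite{Hol89}, in which agent $i$ has to appear at least once in every $a_i$ days.
There the threshold is $5/6$, by a computer-assisted proof of Kawamura~\cite{Kaw26}.
That proof repeatedly \emph{folds} the two agents with the largest periods into one (see also~\cite{GSW22}) and tracks the change in density by a potential.
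Folding was adapted to covering in~\cite{KKK25,Mis26}, and we use it in Section~\ref{sec:large}.
Fujiwara, Gutowski, Ouchi, and Wolff~\cite{FGOW26} also fold down to a fixed number of agents, for packing with real periods, and then finish by computer.

Dividing the days along a Beatty sequence is the standard way to schedule two distinct periods~\cite{Kaw26,Jal26}.
Jalan~\cite[Lemma~5.1]{Jal26} uses it to remove a group of agents and round the other periods, in determining the covering threshold for three distinct periods; our Lemma~\ref{lem:rules}(c) is essentially this operation.
The rounded instances defined below already appear in~\cite{KS20}, and rounding to two doubling sequences, as in Section~\ref{sec:counting}, goes back to work of Chan and Chin~\cite{CC93} on packing.
From~\cite{KK26} we take the schedule for $(3, 5, 5, 5, 7)$ and the idea of removing period~$2$ by repeated halving, which Lemma~\ref{lem:supply} extends.
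Our contribution lies in the estimates that make these operations sufficient without a search.

\section{Proof}
\label{sec:proof}

Figure~\ref{fig:outline} shows how the pieces fit together.
We begin with the instances that have no small period, for which a slightly lower density, $24/19 = 1.2631\ldots$, is enough.

\begin{lemma}
\label{lem:large}
An instance with all periods at least $5$ and density at least $24/19$ is schedulable.
\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=latex,
  box/.style={draw, inner sep=6pt},
  lab/.style={midway, below, font=\scriptsize, align=center}]
\node[box] (large) at (0,0) {Lemma~\ref{lem:large}};
\node[box] (main) at (4.8,0) {Theorem~\ref{thm:main}};
\node[box] (count) at (9.6,0) {Lemma~\ref{lem:count}};
\node[font=\scriptsize] at (0,-0.65) {(Section~\ref{sec:large})};
\node[font=\scriptsize] at (9.6,-0.65) {(Section~\ref{sec:counting})};
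\draw[->] (large) -- node[lab] {$a_1 \ge 5$} (main);
\draw[->] (count) -- node[lab] {$a_1 \le 4$, by induction\\(Section~\ref{sec:small})} (main);
\end{tikzpicture}
\caption{The two branches of the proof.}
\label{fig:outline}
\end{figure}

\subsection{Instances Without Small Periods (Proof of Lemma~\ref{lem:large})}
\label{sec:large}

A \emph{team} is a set of agents, which we also regard as an instance.
For a team $T$ and a real number $x > 0$, let $\lceil xT \rceil$ be the instance obtained by replacing each period $a$ in $T$ by $\lceil xa \rceil$.
We say that $T$ \emph{supplies} $x$ if $\lceil xT \rceil$ is schedulable.
Informally, $T$ can then take on an evenly spread fraction $x$ of the days.
Supplying $1$ is the same as being schedulable.
We will use the following rules throughout, often without comment.

\begin{lemma}
\label{lem:rules}
\begin{enumerate}[(a)]
\item An agent with period $a$ supplies $1/a$. If $T$ supplies $x$, then every team containing $T$ supplies every positive $x' \le x$.
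\item If $r$ disjoint teams each supply $x$, then their union supplies $rx$.
\item If two disjoint teams supply $x$ and $y$, where $x + y \ge 1$, then their union is schedulable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The instance $(1)$ is schedulable, and a schedule stays valid when periods are decreased or idle agents are added.

(b) Give each team $T$ its own residue class modulo $r$, and run a schedule for $\lceil xT \rceil$ on that class.
The working days of an agent with period $a$ are then at least $r \lceil xa \rceil \ge \lceil rxa \rceil$ apart.

(c) By (a), we may assume that $x < 1$ and $y = 1 - x$.
Let $E$ be the set of days $t$ with $\lfloor (t + 1) x \rfloor > \lfloor tx \rfloor$.
An interval $[t, t + a)$ contains $\lfloor (t + a) x \rfloor - \lfloor tx \rfloor$ days of $E$, which is $\lfloor xa \rfloor$ or $\lceil xa \rceil$.
It therefore contains at most $\lceil xa \rceil$ days in $E$ and at most $a - \lfloor xa \rfloor = \lceil ya \rceil$ days outside $E$.
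Calling the two teams $T$ and $U$, we can thus run a schedule for $\lceil xT \rceil$ along $E$ and one for $\lceil yU \rceil$ along its complement.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Suppose that such an instance is unschedulable.
We maintain a partition of its agents into teams labelled with \emph{rates} $x_1 \ge \dots \ge x_n$, where each team supplies its rate.
Initially each agent is a team by itself, and its rate is the reciprocal of its period.
Hence all rates are at most $1/5$, and the potential
\begin{equation*}
\Phi = x_1 + \dots + x_{n-1} + 2 x_n
\end{equation*}
exceeds $24/19$.
A \emph{fold} merges the last two teams into one with rate $\max \{x_{n-1}, 2x_n\}$, which it supplies by Lemma~\ref{lem:rules}(a,\,b), and sorts the teams again.
This does not decrease $\Phi$: the terms $x_{n-1} + 2x_n$ are replaced by the new rate, which is at least $2x_n$, and an extra copy of the new smallest rate, which is at least $x_{n-1}$.

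First, fold as long as $x_n < 1/10$.
All rates stay at most $1/5$, so $\Phi > 6/5$ keeps $n \ge 6$, and we end with $x_1 \le 1/5 \le 2x_n$.
Next, fold as long as $n > 8$.
This preserves $x_1 \le 2x_n$, because the new rate is twice the previous smallest rate.
In the end,
\begin{equation*}
n \in \{6, 7, 8\}, \qquad x_1 \le 2x_n, \qquad \text{and} \qquad 5x_1 \le 1 \ \text{ if } n \le 7.
\end{equation*}

Let $j \ge 0$ and $1 \le i < n - 2j$, and group the last $2j$ teams into $j$ pairs.
Each pair supplies $2x_n \ge x_i$, so these pairs and the first $i$ teams together supply $(i + j) x_i$.
The other $n - 2j - i$ teams each supply $x_{n-2j}$.
Since the instance is unschedulable, Lemma~\ref{lem:rules}(b,\,c) gives
\begin{equation}
\label{eq:split}
(i + j) \, x_i + (n - 2j - i) \, x_{n-2j} < 1.
\end{equation}
Now consider the identity that corresponds to the value of $n$:
\begin{align*}
n = 6\colon \quad
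& 8 [5x_1] + 6 [3x_3 + 3x_6] + 10 [4x_4 + 2x_6] \\
& \qquad = 19 \Phi + (21x_1 - 19x_2 - x_3) + (21x_4 - 19x_5), \\[1ex]
n = 7\colon \quad
& 4 [5x_1] + 6 [3x_2 + 3x_5] + 5 [3x_3 + 4x_7] \\
& \quad + [4x_3 + 2x_5] + 5 [4x_4 + 3x_7] + 3 [6x_6 + x_7] \\
& \qquad = 19 \Phi + (x_1 - x_2) + (x_4 + x_5 - x_6), \\[1ex]
n = 8\colon \quad
& [2x_1 + 5x_6] + 6 [3x_1 + 3x_4] + 6 [3x_2 + 4x_6] \\
& \quad + 2 [4x_3 + 3x_6] + 4 [3x_3 + 5x_8] + 5 [5x_5 + 3x_8] \\
& \qquad = 19 \Phi + (x_1 - x_2) + (x_3 - x_4) + (6x_5 + 16x_6 - 19x_7 - 3x_8).
\end{align*}
Every expression in square brackets is at most $1$: it is either $5x_1$, or the left side of~\eqref{eq:split} with $i$ and $n - 2j$ given by its two subscripts.
In each identity, the multipliers of the brackets add up to $24$, and the expressions in parentheses are nonnegative because the rates are sorted.
Thus $19 \Phi \le 24$, a contradiction.
\end{proof}

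\subsection{Eliminating Small Periods (Proof of Theorem~\ref{thm:main} Assuming Lemma~\ref{lem:count})}
\label{sec:small}

The induction needs the following three estimates, whose proofs are postponed to Section~\ref{sec:counting}.

\begin{lemma}
\label{lem:count}
Let $A = (a_i)_{i \in [k]}$ be any unschedulable instance.
\begin{enumerate}[(a)]
\item If all periods are at least $3$, then $\sum_{i \ge 1} 1/(a_i - 1) < 5/3$.
\item If $a_1 = 3$, $a_2 \ge 4$, and $a_3 \ge 6$, then $\sum_{i \ge 2} 1/\lfloor a_i / 3 \rfloor < 7/2$.
\item If $a_1 = 4$, $a_2 \ge 5$, and at most one agent has period $7$, then $\sum_{i \ge 2} 1/\lfloor a_i / 4 \rfloor < 5$.
\end{enumerate}
\end{lemma}

We will combine them with the induction hypothesis as follows.

\begin{lemma}
\label{lem:cs}
Suppose that $a_i \ge b_i + c_i$ for finitely many $i$, where $b_i, c_i > 0$.
If $\sum_i 1/b_i < \beta$ and $\sum_i 1/c_i < \gamma$, then $\sum_i 1/a_i < (1/\beta + 1/\gamma)^{-1}$.
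\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $(\beta + \gamma)^2 / (b_i + c_i) \le \gamma^2 / b_i + \beta^2 / c_i$.
Summing over $i$ gives $(\beta + \gamma)^2 \sum_i 1/a_i < \beta \gamma (\beta + \gamma)$.
\end{proof}

For a positive integer $q$, let
\begin{equation*}
g(q) = \sum_{j = 0}^{\infty} \frac{1}{2^j q + 1},
\qquad \text{so that} \qquad
g(q) = \frac{1}{q + 1} + g(2q)
\quad \text{and} \quad
\alpha^* = \frac12 + g(2).
\end{equation*}
For $j \ge 1$ we have $2^j q < 2^j q + 1 \le 2^{j-1} (2q + 1)$, and hence
\begin{equation}
\label{eq:g}
\frac{2}{q + 3/4} \le \frac{1}{q + 1} + \frac{1}{q + 1/2} \le g(q) < \frac{1}{q + 1} + \frac{1}{q},
\end{equation}
where the first inequality is the convexity of $1/x$.
Applied to $\alpha^* = \frac12 + \frac13 + \frac15 + \frac19 + \frac1{17} + g(32)$, this yields $1.264 < \alpha^* < 1.265$.
In particular, $1/\alpha^* > 0.79$.

For the rest of this subsection, assume that Theorem~\ref{thm:main} fails, and let $A = (a_i)_{i \in [k]}$ be a counterexample with the fewest agents.
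If a team $R \subsetneq A$ does not supply $x$, then $\lceil xR \rceil$ is an unschedulable instance with fewer agents, so
\begin{equation}
\label{eq:ih}
\sum_{a \in R} \frac{1}{\lceil xa \rceil} < \alpha^*.
\end{equation}
Here and below, a sum over $a \in R$ runs over the periods in $R$ with multiplicity.

\begin{lemma}
\label{lem:supply}
Let $q \ge 2$ be an integer, and let $R \subsetneq A$ be a team that does not supply $1/q$.
Then $\density(R) < g(q)$.
If all periods in $R$ exceed $2q$, then moreover $\density(R) < 1/(0.6q + 0.19)$.
\end{lemma}

\begin{proof}
Suppose first that all periods in $R$ exceed $2q$.
Each period $a$ then satisfies $b := \lceil a/q \rceil \ge 3$ and $a \ge q(b - 1) + 1 = b + (q - 1)(b - 1)$.
The numbers $b$ form an unschedulable instance, so $\sum 1/b < \alpha^*$ by~\eqref{eq:ih}, and $\sum 1/(b - 1) < 5/3$ by Lemma~\ref{lem:count}(a).
Lemma~\ref{lem:cs}, together with $q \ge 2$ and~\eqref{eq:g}, now gives
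\begin{equation*}
\density(R) < \biggl( \frac{1}{\alpha^*} + \frac{3(q - 1)}{5} \biggr)^{-1} < \frac{1}{0.6q + 0.19} \le \frac{2}{q + 3/4} \le g(q).
\end{equation*}

For general $R$, we use induction on its size, for all $q$ at once.
We may assume that $R$ has an agent with period $a \le 2q$.
This agent does not supply $1/q$, so $a \ge q + 1$.
It does supply $1/(2q)$, so the rest of $R$ does not.
Therefore $\density(R) < 1/(q + 1) + g(2q) = g(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly $a_1 \ne 1$, and $a_1 \le 4$ by Lemma~\ref{lem:large}.
An agent with period $2$, or a pair of agents with period $4$, has density $1/2$ and supplies $1/2$.
If $A$ contained either, the other agents would not supply $1/2$, and Lemma~\ref{lem:supply} would give $\density(A) < 1/2 + g(2) = \alpha^*$.
Thus $a_1 \in \{3, 4\}$, which forces $k \ge 4$, and at most one agent has period $4$.
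The following four cases are therefore exhaustive.
In each, we reach the contradiction $\density(A) < 1.264$.

\subparagraph*{Case 1: $A$ satisfies the hypothesis of Lemma~\ref{lem:count}(b) or (c).}
Let $m = a_1$.
Agent $1$ supplies $1/m$, so the others do not supply $1 - 1/m$.
By~\eqref{eq:ih},
\begin{equation*}
\sum_{i \ge 2} \frac{1}{a_i - \lfloor a_i / m \rfloor} < \alpha^*.
\end{equation*}
Apply Lemma~\ref{lem:cs} with $b_i = a_i - \lfloor a_i / m \rfloor$ and $c_i = \lfloor a_i / m \rfloor$, taking $\gamma$ from Lemma~\ref{lem:count}.
For $m = 3$ and $m = 4$, respectively, we obtain
\begin{equation*}
\density(A) < \frac13 + \frac{1}{0.79 + 2/7} < 1.263,
\qquad
\density(A) < \frac14 + \frac{1}{0.79 + 1/5} < 1.261.
\end{equation*}

\subparagraph*{Case 2: $a_1 = 4$, and at least two agents have period $7$.}
Two agents with period $7$ supply $1/4$, so with agent $1$ they supply $1/2$.
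The others thus do not supply $1/2$, and their periods exceed $4$.
By the second bound in Lemma~\ref{lem:supply}, $\density(A) < 1/4 + 2/7 + 1/1.39 < 1.256$.

\subparagraph*{Case 3: $a_1 = a_2 = 3$.}
The other agents do not supply $1/3$.
By Lemma~\ref{lem:supply} and~\eqref{eq:g}, $\density(A) < 2/3 + g(3) < 1.25$.

\subparagraph*{Case 4: $a_1 = 3$, $a_2 \in \{4, 5\}$, and $a_3 = 5$.}
These three agents have density at most $47/60$, so $k \ge 6$.
Let $R_i$ be the team of agents $i, \ldots, k$.
Then $R_4$ does not supply $3/10$: otherwise $R_4$ and agent $1$ would together supply $3/5$, while agents $2$ and $3$ supply $2/5$.
We distinguish four possibilities, using Lemma~\ref{lem:supply} and~\eqref{eq:g} in the first three.
\begin{itemize}
\item
Suppose $a_4 = 5$.
Agent $1$ can work on the days $0, 3 \pmod 7$.
Agents $2$, $3$, $4$ can take the days $1, 2, 4, 6 \pmod 7$ in rotation, since any five consecutive days include at most three of these.
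If $R_5$ supplied $1/7$, it could fill the days $5 \pmod 7$ and complete a schedule.
Hence $\density(A) < 47/60 + 1/5 + g(7) < 1.252$.
\item
Suppose $a_4 = 6$.
Then $R_5$ does not supply $1/6$, or else $R_4$ would supply $1/3$.
Hence $\density(A) < 47/60 + 1/6 + g(6) < 1.26$.
\item
Suppose $7 \le a_4 \le a_5 \le 10$.
Then $R_6$ does not supply $1/10$, or else $R_4$ would supply $3/10$.
Hence $\density(A) < 47/60 + 2/7 + g(10) < 1.26$.
\item
Suppose $a_4 \ge 7$ and $a_5 \ge 11$.
We have
\begin{equation*}
\frac1a - \frac{5}{14} \cdot \frac{1}{\lceil 3a/10 \rceil} \le
\begin{cases}
1/42 & \text{for } 7 \le a \le 10, \\
1/616 & \text{for } a = 11, \\
0 & \text{for } a \ge 12.
\end{cases}
\end{equation*}
This is immediate for $a \le 15$, and for $a \ge 16$ it follows from $(3a + 9)/10 \le 5a/14$.
At most three agents in $R_4$ have period $\le 11$, since four would supply $4/11 > 3/10$, and at most one has period $\le 10$.
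Summing over $R_4$ and using~\eqref{eq:ih} with $x = 3/10$, we get
\begin{equation*}
\density(A) < \frac{47}{60} + \frac{5}{14} \alpha^* + \frac{1}{42} + \frac{2}{616} < 1.263.
\end{equation*}
\end{itemize}
No counterexample exists, and the theorem follows.
\end{proof}

\section{Counting with Two Doubling Sequences (Proof of Lemma~\ref{lem:count})}
\label{sec:counting}

Of the previous section, we use here only Lemma~\ref{lem:rules}.
For an integer $b \ge 2$, round $b$ up to the nearest member of $2, 4, 8, \ldots$ and call the reciprocal $u(b)$.
Define $v(b)$ in the same way from $3, 6, 12, \ldots$.
Let $L(b)$ be the largest number smaller than $b$ in the sequence $\frac32, 2, 3, 4, 6, 8, 12, \ldots$ of all $2^j$ and $\frac32 \cdot 2^j$.
There are two kinds of $b$:
\begin{itemize}
\item If $L(b) = 2^j$, then $u(b) = 2^{-j}/2$ and $v(b) = 2 \cdot 2^{-j}/3$, so $u(b) = \frac34 v(b)$.
\item If $L(b) = \frac32 \cdot 2^j$, then $u(b) = 2^{-j}/2$ and $v(b) = 2^{-j}/3$, so $v(b) = \frac23 u(b)$.
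\end{itemize}
For both kinds,
\begin{equation*}
w(b) := \frac23 u(b) + v(b) = \frac{1}{L(b)}.
\end{equation*}
We extend $u$, $v$, and $w$ to teams by summing over the agents.
The first part of the next lemma is the familiar argument behind Kraft's inequality.

\begin{lemma}
\label{lem:kraft}
Let $B$ be an instance with all periods at least $2$.
\begin{enumerate}[(a)]
\item If $u(B) \ge 1$, then $B$ contains a schedulable team $T$ with $u(T) = 1$. The same holds for $v$.
\item If $B$ does not contain two disjoint schedulable teams, then $u(B) < 2$ and $v(B) < 2$, and in addition $u(B) < 7/4$ or $v(B) < 5/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Start with single-agent teams, and keep merging two teams that have the same $u$-value, provided that it is below $1$.
Every team $T$ that arises supplies $u(T)$.
At the end, the values below $1$ are distinct members of $\frac12, \frac14, \ldots$ and add up to less than $1$, so some team has value $1$.
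For $v$, merge only teams whose value is below $\frac13$.
The values below $\frac13$ that remain add up to less than $\frac13$, so three teams have value $\frac13$, and their union is schedulable.

(b) After a schedulable team is removed from $B$, the rest is unschedulable, so by (a) its $u$-value and $v$-value are both below $1$.
Removing the team provided by (a), if there is one, shows that $u(B) < 2$ and $v(B) < 2$.
Now let $B_1$ and $B_2$ consist of the agents whose periods are of the first and second kind, respectively.
If $v(B_1) \ge 1$, remove a schedulable $T \subseteq B_1$ with $v(T) = 1$; as $u(T) = 3/4$, we get $u(B) < 7/4$.
If $u(B_2) \ge 1$, remove a schedulable $T \subseteq B_2$ with $u(T) = 1$; as $v(T) = 2/3$, we get $v(B) < 5/3$.
If neither holds, then $u(B) = \frac34 v(B_1) + u(B_2) < 7/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
(a) Lemma~\ref{lem:kraft}(a) gives $u(A) < 1$ and $v(A) < 1$, so $w(A) < 5/3$.
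For $a \ge 3$, we have $L(a) \le a - 1$, and thus $1/(a - 1) \le w(a)$.

(b) Let $B = (\lceil a_i / 3 \rceil)_{i \ge 2}$.
It does not contain two disjoint schedulable teams, for these and agent $1$ would be three disjoint teams in $A$ each supplying $1/3$.
By Lemma~\ref{lem:kraft}(b),
\begin{equation*}
w(B) < \max \Bigl\{ \frac23 \cdot \frac74 + 2, \ \frac23 \cdot 2 + \frac53 \Bigr\} = \frac{19}{6}.
\end{equation*}
Consider a period $a = a_i$ with $i \ge 2$, and let $b = \lceil a/3 \rceil$.
We have $1/\lfloor a/3 \rfloor \le w(b)$ for $a \ge 7$, because $\lfloor a/3 \rfloor \ge b - 1 \ge L(b)$, and also for $a = 6$, because $w(2) = 2/3$.
At most one agent has $a \in \{4, 5\}$, and for it $1/\lfloor a/3 \rfloor = w(b) + 1/3$.
The sum in question is therefore less than $19/6 + 1/3 = 7/2$.

(c) Let $B = (\lceil a_i / 2 \rceil)_{i \ge 1}$.
It does not contain two disjoint schedulable teams, for these would be two disjoint teams in $A$ each supplying $1/2$.
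So one of the alternatives in Lemma~\ref{lem:kraft}(b) holds.
Agent $1$ has period $2$ in $B$, and every other agent has $a \ge 5$ and $b = \lceil a/2 \rceil \ge 3$.

Suppose that $u(B) < 7/4$.
If $2^j < b \le 2^{j+1}$ with $j \ge 1$, then $a > 2^{j+1}$, and so $1/\lfloor a/4 \rfloor \le 2^{1-j} = 4u(b)$.
The sum in question is thus less than $4 \, (7/4 - u(2)) = 5$.

Suppose instead that $v(B) < 5/3$, so that $w(B) < \frac23 \cdot 2 + \frac53 = 3$.
Since $a > 2L(b)$, we have $1/\lfloor a/4 \rfloor \le 2w(b)$ whenever $L(b)$ is even.
The only other possibility is $L(b) = 3$, which means $a \in \{7, 8\}$.
The inequality still holds for $a = 8$.
It fails by exactly $1/3$ for $a = 7$, but at most one agent has that period.
The sum is thus less than $2 \, (3 - w(2)) + 1/3 = 5$.
\end{proof}

\end{document}
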